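# Controlling Polynomial Networks Two Springs at a Time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cuneo and Eckmann found a criterion for Hörmander's bracket condition in networks of particles joined by polynomial springs. Its core is a theorem on the neighbors of one controllable particle: they can be told apart whenever the second derivatives of their spring potentials are not translates of each other. We give a short proof of this theorem and of the resulting criterion, with no additional hypothesis. The problem is reduced to two springs, and these are separated by three explicit identities. No normal form, Vandermonde determinant or descent through the degrees is needed.

**Contents.** 1. Introduction. 2. The system. 3. Strategy. 4. Separating the neighbors of one particle. 5. Controlling the network. 6. Examples. 7. Limitations and extensions. 8. Comparison with earlier techniques.

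## 1. Introduction

We study particles which sit at the vertices of a finite graph, move in one dimension, and interact through springs along the edges. A few of them are coupled to heat baths. The question is whether the noise spreads to the whole network, in the sense of Hörmander's bracket condition. This is the key step in proving that there is at most one stationary state.

Chains were treated by Eckmann, Pillet and Rey-Bellet [4]. For arbitrary graphs with polynomial potentials of degree at least 3, Cuneo and Eckmann [1] showed how to enlarge a set $C$ of controllable particles. A neighbor $v$ of $C$ can be added if, for every other neighbor $w\notin C$, some $c\in C$ distinguishes $v$ from $w$ in one of two ways:

- (a) $c$ is linked to exactly one of them;
- (b) $c$ is linked to both, and the second derivatives of the two potentials are not translates of each other.

Later, Cuneo, Eckmann, Hairer and Rey-Bellet [2] allowed more general potentials and higher dimensions. Their argument requires, at each step, a particle with only one neighbor left to control, so it does not cover the criterion of [1]. We know of no proof of that criterion other than the original one.

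Nearly all the work in [1] goes into the main theorem of its Sect. 4, which deals with (b). We restate it as Theorem 4.1 and prove it by a different route. The new part consists of Lemmas 4.3 and 4.4 and the short argument that follows them. The criterion for networks is then Theorem 5.3. The proofs use no result from the literature, and Sect. 8 lists the ideas that are borrowed.

## 2. The system

The setting and terminology are those of [1]. Let $(\mathcal V,\mathcal E)$ be a finite undirected graph without loops, and let

$$
H(q,p)=\sum_{v\in\mathcal V}\Bigl(\frac{p_v^2}{2}+U_v(q_v)\Bigr)+\sum_{\{u,v\}\in\mathcal E}V_{uv}(q_u-q_v),\qquad q_v,p_v\in\mathbf R .
$$

The pinning potentials $U_v$ are arbitrary smooth functions. The interaction potentials are polynomials of degree at least 3, with the convention $V_{vu}(t)=V_{uv}(-t)$.

Langevin heat baths act on a subset $\mathcal V_*\subset\mathcal V$, with temperatures $T_v>0$ and friction constants $\gamma_v>0$. Outside $\mathcal V_*$ we put $\gamma_v=0$. The process has generator $X_0+\sum_{v\in\mathcal V_*}\gamma_vT_v\partial_{p_v}^2$, where

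$$
X_0=\sum_{v\in\mathcal V}\Bigl(p_v\,\partial_{q_v}-(\partial_{q_v}H+\gamma_vp_v)\,\partial_{p_v}\Bigr).
$$

**Definition 2.1.** Let $\mathcal M$ be the Lie algebra of vector fields generated from the $\partial_{p_v}$, $v\in\mathcal V_*$, when brackets with $X_0$ and multiplication by smooth functions are also allowed. For $A\subset\mathcal V$, write

$$
\partial_{p_A}=\sum_{v\in A}\partial_{p_v},\qquad \partial_{q_A}=\sum_{v\in A}\partial_{q_v}.
$$

The set $A$ is *jointly controllable* if both of these fields lie in $\mathcal M$. A particle $v$ is *controllable* if $\{v\}$ is jointly controllable, and the network is *controllable* if each of its particles is.

It is always enough to check that $\partial_{p_A}\in\mathcal M$, because

$$
\partial_{q_A}=[\partial_{p_A},X_0]+\sum_{v\in A\cap\mathcal V_*}\gamma_v\,\partial_{p_v}.
$$

In particular, the particles of $\mathcal V_*$ are controllable.

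For a controllable network, $\mathcal M$ spans the tangent space at every point, which is Hörmander's condition. Its consequences for stationary states are explained in [1, Sect. 2] and [2, Sect. 3].

## 3. Strategy

We encode certain vector fields by $m$-tuples $g=(g_1,\dots,g_m)\in\mathbf R[t]^m$. Tuples are multiplied and differentiated componentwise. Two operations on tuples will turn out to be realized by brackets.

**Definition 3.1.** A linear subspace $\mathcal K\subset\mathbf R[t]^m$ is *stable* if

$$
g,h\in\mathcal K\quad\Longrightarrow\quad g'\in\mathcal K\ \text{ and }\ (gh)'\in\mathcal K .
$$

Our task will be to isolate one component in a stable space. Observe that $(gh)'$ has a zero component wherever $g$ or $h$ has one. The unwanted components can therefore be removed one at a time, and while removing one we may ignore all the others. This reduces the problem to $m=2$.

We will often use the following fact, which holds because each derivative lowers the degree by exactly one.

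**(D)** *If $P$ is a polynomial of degree $d\ge0$, then $P,P',\dots,P^{(d)}$ span all polynomials of degree at most $d$.*

For example, if a stable space contains $(P,0)$, it contains $(r,0)$ whenever $\deg r\le\deg P$. If it contains $(P,P)$, it contains $(r,r)$ for the same $r$.

## 4. Separating the neighbors of one particle

Call two polynomials $P,Q$ *equivalent* if $P(t)=Q(t+\delta)$ for some real $\delta$. Given a particle $c$, we partition its neighbors into classes $\mathcal T^c_1,\dots,\mathcal T^c_m$, by putting $v$ and $w$ together when $V''_{cv}$ and $V''_{cw}$ are equivalent.

For each class, choose a polynomial $f_i$ and constants $\delta_{cv}$ such that

$$
V''_{cv}(q_c-q_v)=f_i(x_v),\qquad x_v\equiv q_c-q_v+\delta_{cv},\qquad v\in\mathcal T_i^c .
$$

Any such choice will do. The $f_i$ are non-constant and pairwise inequivalent.

**Theorem 4.1** (Cuneo and Eckmann). *If $c$ is controllable, then for every $i$,*

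$$
\sum_{v\in\mathcal T^c_i}\partial_{p_v}\in\mathcal M
\qquad\text{and}\qquad
\sum_{v\in\mathcal T^c_i}(q_c-q_v+\delta_{cv})\,\partial_{p_v}\in\mathcal M. \tag{4.1}
$$

We begin by translating the problem into the language of Sect. 3. Fix a controllable particle $c$, and set

$$
Y_g=\sum_{i=1}^m\ \sum_{v\in\mathcal T_i^c}g_i(x_v)\,\partial_{p_v},
\qquad
\mathcal K=\{g\in\mathbf R[t]^m : Y_g\in\mathcal M\}.
$$

**Lemma 4.2.** *The space $\mathcal K$ is stable and contains $f=(f_1,\dots,f_m)$.*

*Proof.* Since $\partial_{q_c}$ and $\partial_{p_c}$ lie in $\mathcal M$, it suffices to check that

$$
Y_f=[\partial_{q_c},X_0]+(\partial_{q_c}^2H)\,\partial_{p_c},\qquad
Y_{g'}=[\partial_{q_c},Y_g],\qquad
Y_{(gh)'}=[[X_0,Y_g],Y_h].
$$

The first two formulas come from differentiating coefficients with respect to $q_c$. For the third, we compute

$$
[X_0,Y_g]=\sum_{i}\sum_{v\in\mathcal T_i^c}\Bigl(-g_i(x_v)\,\partial_{q_v}+(p_c-p_v)\,g_i'(x_v)\,\partial_{p_v}+\gamma_v\,g_i(x_v)\,\partial_{p_v}\Bigr).
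$$

The brackets of these three terms with $Y_h$ are $(g_ih_i')(x_v)\,\partial_{p_v}$, $(g_i'h_i)(x_v)\,\partial_{p_v}$ and $0$, respectively. ∎

The next two lemmas solve the problem for two components.

**Lemma 4.3.** *If a stable space $\mathcal F\subset\mathbf R[t]^2$ contains a pair of inequivalent polynomials, then it contains a pair of distinct constants.*

*Proof.* Repeated differentiation takes the given pair to $(0,0)$. Along the way we meet a pair $(P,Q)\in\mathcal F$ such that $P,Q$ are inequivalent but $P',Q'$ are equivalent.

Shifting the argument of the second component by a fixed amount, throughout $\mathcal F$, preserves stability, inequivalence and constants. So we may assume $P'=Q'$, that is,

$$
P=Q+\kappa\qquad\text{with a constant }\kappa\neq0 .
$$

If $Q$ is constant, we are done. Otherwise $n\equiv\deg Q\ge2$, since for $n=1$ the polynomial $Q+\kappa$ would be a translate of $Q$.

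As $(Q',Q')\in\mathcal F$, fact (D) gives $(r,r)\in\mathcal F$ whenever $\deg r<n$. This applies to $t$ and to $R\equiv tQ'-nQ$. Hence $\mathcal F$ contains

$$
\bigl((tP)',(tQ)'\bigr)-(n+1)\,(P,Q)-(R,R)=(-n\kappa,\,0), \tag{4.2}
$$

which is a pair of distinct constants. ∎

**Lemma 4.4.** *Let $\mathcal F\subset\mathbf R[t]^2$ be stable, and let $(P,Q)\in\mathcal F$, where $P,Q$ are inequivalent and not both constant. Then $(P,0)$ and $(0,Q)$ belong to $\mathcal F$.*

*Proof.* The two pairs add up to $(P,Q)$, so it is enough to obtain one of them. By symmetry we may assume $d\equiv\deg P\ge\deg Q$.

If $d=1$, then $P'$ and $Q'$ are constants. They are distinct, since two affine functions with the same non-zero slope are equivalent. The claim follows from

$$
\tfrac12\bigl((P^2)',(Q^2)'\bigr)-Q'\cdot(P,Q)=(P'-Q')\cdot(P,0). \tag{4.3}
$$

If $d\ge2$, Lemma 4.3 provides constants $a\ne b$ with $(a,b)\in\mathcal F$. The identity

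$$
\bigl((aP)',(bQ)'\bigr)-b\cdot(P',Q')=(a-b)\cdot(P',0) \tag{4.4}
$$

shows that $(P',0)\in\mathcal F$. By stability, $((PP')',0)\in\mathcal F$. Since $(PP')'$ has degree $2d-2\ge d$, fact (D) gives $(P,0)\in\mathcal F$. ∎

*Proof of Theorem 4.1.* Fix $i$. By Lemma 4.2 and (D), there is a $g\in\mathcal K$ with $g_i=t$.

Let $j\ne i$. The projection $\mathcal F=\{(h_i,h_j):h\in\mathcal K\}$ is stable and contains $(f_i,f_j)$. By Lemma 4.4 it contains $(f_i,0)$, and by (D) it contains $(t,0)$. So there is an $h\in\mathcal K$ with $h_i=t$ and $h_j=0$. Replace $g$ by $\frac12(gh)'\in\mathcal K$. The $i$-th component is still $t$, the $j$-th is now zero, and components that were zero remain zero.

After doing this for each $j\neq i$, we have $g=(0,\dots,0,t,0,\dots,0)\in\mathcal K$. The two fields in (4.1) are $Y_{g'}$ and $Y_g$. ∎

## 5. Controlling the network

As in [1], the second field in (4.1) lets us combine the classes of different particles.

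**Lemma 5.1.** *Let $c$ be controllable and let $S=\mathcal T_i^c$. If $A$ is jointly controllable, then so are $A\cap S$, $A\setminus S$ and $S\setminus A$.*

*Proof.* We have

$$
\partial_{p_{A\cap S}}=\Bigl[\,\sum_{v\in S}(q_c-q_v+\delta_{cv})\,\partial_{p_v}\,,\ \partial_{q_A}\Bigr]+\mathbf 1_{c\in A}\,\partial_{p_S},
$$

which lies in $\mathcal M$ by Theorem 4.1. Subtracting it from $\partial_{p_A}$ and from $\partial_{p_S}$ gives the other two sets. ∎

For $C\subset\mathcal V$, let $\mathcal N(C)$ be the set of particles outside $C$ that have a neighbor in $C$. Two particles of $\mathcal N(C)$ are *$C$-equivalent* if they belong to exactly the same sets $\mathcal T_i^c$, $c\in C$. This means that no $c\in C$ distinguishes them by (a) or (b) of the Introduction.

**Proposition 5.2.** *If all particles of $C$ are controllable, then every $C$-equivalence class $U$ is jointly controllable.*

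*Proof.* Each set $\mathcal T_i^c$ with $c\in C$ either contains $U$ or is disjoint from it, and at least one contains it. Intersect those that contain $U$, and remove the others one by one. The resulting set $A$ is jointly controllable by Theorem 4.1 and Lemma 5.1. By the definition of $C$-equivalence, $A\setminus C=U$. Therefore $\partial_{p_U}=\partial_{p_A}-\sum_{c\in A\cap C}\partial_{p_c}\in\mathcal M$. ∎

**Theorem 5.3** (Cuneo and Eckmann). *Let $C_0=\mathcal V_*$, and obtain $C_{k+1}$ by adding to $C_k$ every particle of $\mathcal N(C_k)$ that is alone in its $C_k$-equivalence class. If some $C_k$ equals $\mathcal V$, the network is controllable.*

*Proof.* The particles of $C_0$ are controllable. By Proposition 5.2 and induction, so are those of every $C_k$. ∎

## 6. Examples

**Example 6.1.** Let a controllable particle $c$ have two neighbors $v,w$, with $V_{cv}(t)=t^4/12+\kappa t^2/2$ and $V_{cw}(t)=t^4/12$, where $\kappa\ne0$. Then $f=(t^2+\kappa,\,t^2)$, and differentiation alone erases the difference between the springs. The proof produces, in turn,

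$$
\tfrac12 f'=(t,t),\qquad \bigl((t,t)f\bigr)'-3f=(-2\kappa,0),\qquad \bigl((1,0)f\bigr)'=(2t,0).
$$

Thus $\mathcal K$ contains $(t,0)$ and $(0,t)$, and both neighbors are controllable.

**Example 6.2.** Suppose that the graph is connected, that $\mathcal V_*\neq\emptyset$, and that every class $\mathcal T_i^c$ is a single particle. By Theorem 4.1, controllability passes along every edge, so the network is controllable. Equivalent polynomials have equal leading coefficients. For prescribed degrees, the hypothesis on the classes therefore holds for Lebesgue-almost all coefficients. This recovers the genericity statement of [1, Sect. 6].

## 7. Limitations and extensions

**Remark 7.1.** To obtain (4.1) for a given $i$, we only used that $f_i$ is non-constant. The other springs at $c$ may be harmonic, and the springs not attached to $c$ may have arbitrary smooth potentials.

On the other hand, Lemma 4.4 fails for two distinct non-zero constants, since the line spanned by a constant pair is stable. This agrees with the harmonic counterexample in [1, Sect. 7]. Like the original proof, ours is restricted to one-dimensional motion.

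**Remark 7.2.** The extension to unequal masses $m_v$ noted in [1] is also covered. Taking the velocities $p_v/m_v$ as coordinates, the same proofs apply with $V''_{cv}/m_v$ in place of $V''_{cv}$ and $m_v\partial_{p_v}$ in place of $\partial_{p_v}$.

## 8. Comparison with earlier techniques

The bracket computations of Sect. 2 and Lemma 4.2, and the argument of Sect. 5, are due to Cuneo and Eckmann [1]. They are included to make the proof complete. The double bracket in Lemma 4.2 is, up to sign, the symmetric product of mechanical control theory; see Lewis and Murray [5]. The product $(gh)'$ on polynomials has also been studied for its own sake [3].

The two proofs differ in the passage from Lemma 4.2 to Theorem 4.1, which takes several pages in [1]. There, all neighbors are handled simultaneously:

1. Each polynomial is shifted to an "adjusted" normal form.
2. A Vandermonde argument separates the leading coefficients among the neighbors of highest degree.
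3. A multiplication rule is derived for constant fields on these neighbors.
4. A second Vandermonde argument builds the projectors onto all monomials from powers of $g\mapsto(tg)'$.
5. A third one separates the values of each coefficient, and the resulting level sets are intersected.
6. The neighbors of highest degree are removed, and the construction is repeated for each lower degree.

Here these steps are replaced by (4.2), (4.3) and (4.4). With only two springs, a single discrepancy between them suffices, so there is no need to extract or sort their coefficients. The operator $g\mapsto(tg)'$ is taken from [1], but it is applied only once, in (4.2).

Passing from pairs of components to all components by multiplication is a classical device. It appears in the proof of the Chinese remainder theorem, and in Ribet's lemma on subgroups of a product of perfect groups [6]. What is new here is its application to this problem, together with the solution for two components in Lemmas 4.3 and 4.4.

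## References

[1] N. Cuneo and J.-P. Eckmann. Controlling general polynomial networks. *Comm. Math. Phys.* **328** (2014), 1255–1274. arXiv:1301.1235.

[2] N. Cuneo, J.-P. Eckmann, M. Hairer, and L. Rey-Bellet. Non-equilibrium steady states for networks of oscillators. *Electron. J. Probab.* **23** (2018), no. 55, 1–28.

[3] A. S. Dzhumadil'daev. Novikov–Jordan algebras. arXiv:math/0202044.

[4] J.-P. Eckmann, C.-A. Pillet, and L. Rey-Bellet. Non-equilibrium statistical mechanics of anharmonic chains coupled to two heat baths at different temperatures. *Comm. Math. Phys.* **201** (1999), 657–697.

[5] A. D. Lewis and R. M. Murray. Configuration controllability of simple mechanical control systems. *SIAM J. Control Optim.* **35** (1997), 766–790.

[6] K. A. Ribet. Galois action on division points of Abelian varieties with real multiplications. *Amer. J. Math.* **98** (1976), 751–804.
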